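# A short proof of Goodman's structure theorem for cyclotomic BMW algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodman reduced cyclotomic and degenerate cyclotomic BMW algebras with arbitrary parameters to the admissible case, and deduced that they are free and cellular. We prove this reduction from the defining relations and the basis theorem for cyclotomic Hecke algebras. One short argument covers both families over any commutative ring. We also give a short proof of Goodman's characterization of the affine parameters that allow non-trivial cyclotomic quotients. It includes the case $q^2=1$, which he left as a conjecture.

## 1. Introduction

### Notation

Let $S$ be a commutative ring. Let $\widehat A_n$ be either the affine BMW algebra with parameters $\rho,q,(\omega_a)_{a\ge0}$, or the degenerate affine BMW algebra with parameters $(\omega_a)_{a\ge0}$, as defined in [G, §2]. It has generators $y=y_1$, $g_i$, $e_i$ for $1\le i<n$. In the non-degenerate case $y$ is invertible. The relations we need are recalled in §2.

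Let $p(t)=(t-u_1)\cdots(t-u_r)$ with $r\geq1$ and $u_i\in S$. In the non-degenerate case the $u_i$ are required to be units. Put
$$A_n(p)=\widehat A_n/(p(y)),\qquad J_n(p)=(e_1,\dots,e_{n-1})\subseteq A_n(p),\qquad H_n(p)=A_n(p)/J_n(p).$$
Then $H_n(p)$ is the cyclotomic, or degenerate cyclotomic, Hecke algebra. For $n=0$ these algebras are $S$. We call $p$ *admissible* if $e_1,ye_1,\dots,y^{r-1}e_1$ are linearly independent in $A_2(p)$.

### The theorem and its history

Freeness and cellularity for admissible $p$ are due to Ariki–Mathas–Rui [AMR] in the degenerate case, with $2$ invertible. In the non-degenerate case they are due to Wilcox–Yu [WY1, WY2] and, under somewhat stronger hypotheses, to Goodman–Hauschild Mosley [GH], Goodman [G1], Rui–Xu and Rui–Si. The main theorem of [G] treats arbitrary $p$.

**Theorem 1** ([G, Lemma 5.5, Proposition 5.11, Theorems 5.12 and 6.4]). *Let $S$ be an integral domain, and suppose that $A_2(p)e_1$ is torsion-free over $S$, as it is when $S$ is a field. Let $d\ge 0$ be maximal such that $e_1,\dots,y^{d-1}e_1$ are linearly independent in $A_2(p)$. Then, for all $n\geq 0$:*

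1. *If $d\ge1$, then after renumbering the $u_i$ the polynomial $f=(t-u_1)\cdots(t-u_d)$ is admissible, and the natural map $J_n(p)\to J_n(f)$ is an isomorphism.*
2. *$A_n(p)$ is free of rank $d^n\big((2n-1)!!-n!\big)+r^nn!$.*
3. *The natural map $A_n(p)\to A_{n+1}(p)$ is injective.*
4. *$A_n(p)$ is cellular.*

The substance is part 1, which transfers the other properties from the admissible case. Goodman's proof of part 1 treats the two families separately. It uses:

- the explicit equations on the parameters that characterize admissibility, in both directions;
- a tangle basis of the affine BMW algebra, and the regular monomials in the degenerate case, to construct a small spanning set of $J_n(p)$;
- the rank theorem for admissible algebras, to show that this set is a basis.

Savage and Webster [SW] later simplified the derivation of the admissibility equations, and identified arbitrary cyclotomic Brauer and Kauffman *categories* with admissible ones. That identification concerns the categorical quotients rather than the larger algebras $A_n(p)$. I know of no proof of Theorem 1 other than Goodman's.

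### What is new

We prove part 1 with none of the three ingredients above. The idea is to count the kernel of $A_n(p)\to A_n(f)$ instead of $J_n(p)$. Every $e_i$ kills this kernel, so the count involves only Hecke algebras. It gives the following statement, which assumes neither admissibility nor torsion-freeness.

**Theorem 2.** *Let $S$ be any commutative ring, $n\ge2$, and $f=(t-u_1)\cdots(t-u_d)$ with $1\le d\le r$. Suppose $f(y)e_1=0$ in $A_n(p)$, and let $K$ be the ideal generated by $f(y)$. Then $K\cap J_n(p)=0$. Equivalently,*
$$A_n(p)\;\cong\;A_n(f)\times_{H_n(f)}H_n(p).$$

We prove Theorem 2 in §3 and deduce Theorem 1 in §4. In §5 we reprove the other main results of [G], Theorems 7.1 and 7.9, and prove Conjecture 7.11 of that paper. No result of [G] is used.

## 2. Relations and quoted results

In the non-degenerate case put $\delta=q-q^{-1}$ and $\kappa=0$. In the degenerate case write $g_i$ for the usual $s_i$, and put $\rho=1$, $\delta=0$, $\kappa=1$. In both cases let $y_{i+1}=g_iy_ig_i+\kappa(g_i-e_i)$. The following are defining relations or immediate rewritings of them.

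- **(R1)** The $g_i$ are invertible and satisfy the braid relations. Both $g_i$ and $e_i$ commute with $g_j,e_j$ if $|i-j|\ge2$, and with $y$ if $i\ge2$.
- **(R2)** $e_ig_i=g_ie_i=\rho^{-1}e_i$. If $|i-j|=1$, then $e_ie_je_i=e_i$ and $e_ig_jg_i=e_ie_j$.
- **(R3)** $g_i-g_i^{-1}=\delta(1-e_i)$.
- **(R4)** $yy_2=y_2y$ and $yg_1=g_1y_2-(1-e_1)(\delta y_2+\kappa)$.
- **(R5)** $e_1y^ae_1=\omega_ae_1$ for $a\ge0$. Also $y_2e_1=y^{-1}e_1$ in the non-degenerate case, and $y_2e_1=-ye_1$ in the degenerate case.

There is an anti-involution $*$ fixing $y,g_i,e_i$. These elements generate $A_n(p)$ without the use of inverses.

We use the definition of cellularity in [G], a slight weakening of that in [GL]. A basis $\{c^\lambda_{\alpha\beta}\}$, with $\lambda$ in a poset, is *cellular* if
$$(c^\lambda_{\alpha\beta})^*\equiv c^\lambda_{\beta\alpha},\qquad a\,c^\lambda_{\alpha\beta}\equiv\sum_\gamma r_a(\gamma,\alpha)\,c^\lambda_{\gamma\beta}$$
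for all $a$, modulo the span of basis elements with larger $\lambda$. The scalars $r_a(\gamma,\alpha)$ must be independent of $\beta$.

We quote two standard facts about Hecke algebras. See [AK, DJM] for the non-degenerate case and [K, §7.5], [M, §1] for the degenerate case.

**(H1)** *$H_n(p)$ has basis $y_1^{a_1}\cdots y_n^{a_n}g_w$, where $0\le a_i<r$ and $w\in\mathfrak S_n$. Here the $y_i$ commute, and $g_j$ commutes with $y_i$ for $i\ne j,j+1$.*

**(H2)** *$H_n(p)$ is cellular.*

Theorem 2 and part 1 of Theorem 1 use only (H1). For parts 2–4 we need, as Goodman does, the admissible case to which the theorem reduces.

**(A)** *Let $f$ be admissible of degree $d$ over an integral domain. Then $A_n(f)$ has a cellular basis with $d^n(2n-1)!!$ elements, $J_n(f)$ is spanned by those with $\lambda$ in an upper subset of the poset, and $A_n(f)\to A_{n+1}(f)$ is injective.*

In the non-degenerate case (A) is due to Wilcox and Yu [WY1, WY2]. Injectivity follows from their tangle model, since closing the last strand of $xe_n$ recovers $x\in A_n(f)$. In the degenerate case, [AMR] assumes that $2$ is invertible, and this hypothesis was removed in [G] itself. The Appendix therefore derives that case of (A) from the characteristic-zero dimension formula of [AMR].

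## 3. Proof of Theorem 2

Write $A=A_n(p)$, $J=J_n(p)$, $H=H_n(p)$, $z=f(y)$ and $p=fh$. For $1\le m\le n$ put
$$v_m=g_{m-1}\cdots g_1z,\qquad K_m=v_1A+\dots+v_mA,$$
so that $v_1=z$. Put $K_0=0$.

**Step 1: $e_jv_m=0$ for all $j$ and $m$.**

Applying $*$ to the hypothesis gives $e_1z=0$. Since
$$e_{j+1}z=e_{j+1}e_je_{j+1}z=e_{j+1}(e_jz)e_{j+1},$$
every $e_j$ kills $v_1$.

Suppose every $e_j$ kills $v_1,\dots,v_m$. By (R1) and (R2), $e_j$ kills $v_{m+1}=g_mv_m$ when $j=m$ or $|j-m|\ge2$. For the two remaining values of $j$,
$$e_{m-1}v_{m+1}=e_{m-1}g_mg_{m-1}v_{m-1}=e_{m-1}e_mv_{m-1}=0,$$
$$e_{m+1}v_{m+1}\,g_{m+1}=e_{m+1}g_mg_{m+1}v_m=e_{m+1}e_mv_m=0.$$

**Step 2: $K=K_n$, and $K$ is an $H$-bimodule.**

By (R1), (R3) and Step 1,
$$g_jv_m=\begin{cases}v_mg_{j+1}&j\le m-2,\\ v_{m-1}+\delta v_m&j=m-1,\\ v_{m+1}&j=m,\\ v_mg_j&j>m.\end{cases}\tag{1}$$
We have $yv_1=v_1y$. By (R4) and $e_1z=0$, we have $yg_1z=g_1zy_2-z(\delta y_2+\kappa)$. Multiplying on the left by $g_{m-1}\cdots g_2$, which commutes with $y$, gives
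$$yv_m\equiv v_my_2\pmod{K_1}\qquad(m\ge2).\tag{2}$$

So $K_m$ is stable under left multiplication by $y,g_1,\dots,g_{m-1}$, and every $e_j$ kills it. Hence $K_n$ is a two-sided ideal, and $K_n=K$. It follows that $JK=0$, and applying $*$ gives $KJ=0$.

**Step 3: $K$ is spanned over $S$ by $(r^n-d^n)\,n!$ elements.**

Fix $m$. Let $Q=K_m/K_{m-1}$, and let $v\in Q$ be the class of $v_m$, so that $Q=vH$. Let $C\subseteq H$ be the subalgebra generated by $y_2,g_2,\dots,g_{m-1}$, with $C=S$ if $m=1$.

If $m\geq2$, then $H_{m-1}(p)$ acts on $Q$ from the left by Step 2. This action factors through $H_{m-1}(f)$, because $zK_m\subseteq zA\subseteq K_{m-1}$. By (1) and (2),
$$yv=vy_2,\qquad g_jv=vg_{j+1}\quad(j\le m-2).$$
Therefore $vC=H_{m-1}(f)\,v$. By (H1),
$$vC\text{ is spanned by }d^{m-1}(m-1)!\text{ elements.}\tag{3}$$
This also holds for $m=1$.

Now write each $w\in\mathfrak S_n$ as $\sigma x$, where $\sigma$ permutes $\{2,\dots,m\}$ and $x$ is one of the $n!/(m-1)!$ shortest coset representatives. Then $g_w=g_\sigma g_x$, and $C$ contains $g_\sigma,y_2,\dots,y_m$. So (H1) gives
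$$Q=\sum vC\;y_1^{a_1}\,y_{m+1}^{a_{m+1}}\cdots y_n^{a_n}\,g_x\qquad(0\le a_i<r).$$
Since $y_1$ commutes with $C$ and $v\,h(y_1)=0$, only the exponents $a_1<r-d$ are needed. By (3), $Q$ is spanned by
$$d^{m-1}(m-1)!\cdot(r-d)\,r^{n-m}\cdot\frac{n!}{(m-1)!}=\big(d^{m-1}r^{n-m+1}-d^mr^{n-m}\big)\,n!$$
elements. The sum over $m$ telescopes to $(r^n-d^n)\,n!$.

**Step 4: $K\to H$ is injective.**

The cokernel of this map is $H_n(f)$, which has a basis of $d^nn!$ elements. Lifts of these, together with the images of the spanning set of Step 3, give $r^nn!$ elements spanning $H$.

But $H$ is free of rank $r^nn!$, and over a commutative ring any $N$ elements spanning a free module of rank $N$ form a basis. So the spanning set of $K$ has linearly independent image in $H=A/J$. Thus $K\cap J=0$.

The fibre product is the general isomorphism $A/(K\cap J)\cong A/K\times_{A/(K+J)}A/J$. ∎

## 4. Proof of Theorem 1

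If $d=0$, torsion-freeness gives $e_1=0$. Then $A_n(p)=H_n(p)$, and (H1) and (H2) give the result. Assume $d\ge1$.

Let $F$ be the fraction field of $S$, and let $t$ act as $y$ on $F\otimes_S A_2(p)e_1$. The annihilator of $e_1$ in $F[t]$ is generated by a monic divisor $f$ of $p$, of degree $d$. After renumbering, $f=(t-u_1)\cdots(t-u_d)$. By torsion-freeness, $f(y)e_1=0$ in $A_2(p)$, and hence in $A_n(p)$ for all $n\geq2$.

By Theorem 2, the two quotient maps give an injection
$$(\theta,\pi):A_n(p)\hookrightarrow A_n(f)\times H_n(p).\tag{4}$$
This is also true for $n\le1$, where $J_n(p)=0$.

*Part 1.* The surjection $\theta$ maps $J_n(p)$ onto $J_n(f)$. By (4) it is injective on $J_n(p)=\ker\pi$. In particular $e_1,\dots,y^{d-1}e_1$ remain independent in $A_2(f)$, so $f$ is admissible.

*Part 2.* By part 1 there is an exact sequence
$$0\to J_n(f)\to A_n(p)\to H_n(p)\to0.$$
By (A) and (H1), its ends are free of ranks $d^n((2n-1)!!-n!)$ and $r^nn!$.

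*Part 3.* The maps (4) commute with passage from $n$ to $n+1$. That passage is injective on both factors on the right, by (A) and (H1).

*Part 4.* Pull back to $J_n(p)$ the part of the cellular basis in (A) that spans $J_n(f)$. The cellular congruences persist, because $\theta$ is injective on $J_n(p)$ and respects products and $*$. Adjoin arbitrary lifts of a cellular basis of $H_n(p)$, and place their labels below all labels belonging to $J_n(p)$. The congruences for these lifts need only hold modulo $J_n(p)$, where they hold by construction. ∎

**Corollary** ([G, Corollary 6.6]). *Over an algebraically closed field, every finite-dimensional simple $\widehat A_n$-module $M$ factors through some $H_n(p)$, or through some $A_n(f)$ with $f$ admissible.*

*Proof.* Let $p$ be the minimal polynomial of $y$ on $M$, and let $J=J_n(p)$. If $JM=0$, we are in the first case. Otherwise $JM=M$ and $d\geq1$. With $f$ and $K$ as above, $KM=KJM=0$. ∎

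## 5. Which affine algebras have non-trivial cyclotomic quotients?

Let $\Lambda=S[t]$ in the degenerate case and $\Lambda=S[t^{\pm1}]$ otherwise. In $\widehat A_2$ write $e=e_1$ and $g=g_1$. The following lemma is well known. We include its proof.

**Lemma 3.** *We have $\widehat A_2e=\{\varphi(y)e:\varphi\in\Lambda\}$ and $e\widehat A_2e\subseteq Se$.*

*Proof.* In the degenerate case $gy=y_2g+e-1$. By (R5) and induction,
$$gy^ae=P_a(y)e,\qquad\text{where }P_0=1,\quad P_{a+1}=-tP_a-t^a+\omega_a.\tag{5}$$
Both claims follow.

In the non-degenerate case let $V_a$ be the span of the $y^be$ with $|b|\le a$. We show by induction that $g^{\pm1}V_a\subseteq V_a$ and $eV_a\subseteq Se$. This is clear for $a=0$. For $a\ge1$,
$$gy^ae=y_2g^{-1}y^{a-1}e\in y^{-1}V_{a-1},\qquad g^{-1}y^{-a}e=y_2^{-1}gy^{1-a}e\in yV_{a-1}.$$
Multiplying the second relation on the left by $e$ gives $\rho\,ey^{-a}e\in eyV_{a-1}\subseteq Se$. Now (R3) completes the induction. ∎

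Let $S=F$ be an algebraically closed field, let $n\ge2$, and suppose $e_1\ne0$ in $\widehat A_n$. Then $e\ne0$ in $\widehat A_2$, so
$$e\varphi(y)e=\omega(\varphi)e$$
defines a linear form $\omega$ on $\Lambda$. Write $\omega_a=\omega(t^a)$, also for negative $a$ in the non-degenerate case. Put
$$w^+(t)=\sum_{a\ge0}\omega_at^{-a},\qquad w^-(t)=\sum_{a\ge1}\omega_{-a}t^{-a}.$$

**Theorem 4.** *Under these hypotheses, in every characteristic and for every $q$, the following are equivalent.*

- **(a)** *The series $w^+$ is rational. In the non-degenerate case, moreover, $w^-$ is rational and $w^-(t)=-w^+(t^{-1})$.*
- **(b)** *The form $\omega$ vanishes on a non-zero ideal of $\Lambda$. That is, $(\omega_a)$ satisfies a linear recurrence on its whole index set.*
- **(c)** *There is an admissible polynomial.*
- **(d)** *$\widehat A_n$ has a finite-dimensional module on which $e_1\ne0$.*

This is [G, Theorems 7.1 and 7.9] together with the case $q^2=1$ conjectured there. The degenerate case in characteristic other than $2$ is due to [AMR].

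Two further conditions in [G] add nothing. A degenerate recurrence valid for large indices gives (b) after multiplying its polynomial by a power of $t$. In the non-degenerate case, (a) already excludes poles of $w^+$ at $0$ and $\infty$, since $w^\pm\in F[[t^{-1}]]$.

*Proof.* **(a)⇔(b).** Let $0\ne\varphi\in F[t]$. In the degenerate case, the coefficient of $t^{-\ell}$ in $\varphi w^+$ is $\omega(t^\ell\varphi)$ for $\ell\ge0$. So $\varphi w^+$ is a polynomial exactly when $\omega(t\varphi\Lambda)=0$.

In the non-degenerate case we have the identity of formal series
$$\varphi(t)w^+(t)+\varphi(t)w^-(t^{-1})=\sum_{\ell\in\mathbb Z}\omega(t^\ell\varphi)\,t^{-\ell}.$$
The exponents in the first summand are bounded above, and those in the second are positive. So the sum vanishes exactly when the two summands are opposite polynomials. Such a $\varphi$ exists exactly when (a) holds.

**(c)⇒(d).** Take the regular module of $A_n(p)$ with $p$ admissible. By (A), $e_1\neq0$ there.

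**(d)⇒(b).** Let $p$ be the minimal polynomial of $y$ on the module. For $\varphi\in p\Lambda$, the element $\omega(\varphi)e_1=e_1\varphi(y)e_1$ acts as zero. Hence $\omega(\varphi)=0$.

**(b)⇒(c).** It suffices to find a finite-dimensional $\widehat A_2$-module $M$ with $eM\ne0$. Indeed, if $p$ is the minimal polynomial of $y$ on $M$, then $e\ne0$ in $A_2(p)$, and part 1 of Theorem 1 gives an admissible divisor of $p$.

Suppose first that $\omega\ne0$. As in the theory of cell modules, we divide by the radical:
$$M=\widehat A_2e/N,\qquad N=\{x\in\widehat A_2e:\ e\widehat A_2x=0\}.$$
Clearly $N$ is a submodule. By Lemma 3 and its image under $*$, we have $\varphi(y)e\in N$ exactly when $\omega(\varphi\Lambda)=0$. Hence $M$ is finite-dimensional by (b), and $e\notin N$. If $\omega(\varphi)\ne0$, then $e\cdot\varphi(y)e\notin N$. So $eM\ne0$.

Now suppose $\omega=0$. In the non-degenerate case, let $M$ be the ordinary two-strand BMW algebra, with basis $1,g,e$, and let $y$ act as the scalar $\rho$.

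In the degenerate case, let $M=(F[\varepsilon]/(\varepsilon^2))^2$, with
$$y_1=-y_2=\begin{pmatrix}0&0\\1&\varepsilon\end{pmatrix},\qquad g=\begin{pmatrix}1&2\varepsilon-1\\0&-1\end{pmatrix},\qquad e=\begin{pmatrix}2\varepsilon&-\varepsilon\\0&0\end{pmatrix}.$$
These satisfy $g^2=1$, $ge=eg=e$, $gy+yg=e-1$ and $ey^ae=0$ for $a\geq 0$, and hence all the defining relations of $\widehat A_2$. In both cases $eM\ne0$. ∎

## Appendix. The degenerate case of (A), without inverting 2

This appendix is needed only for degenerate algebras over rings in which $2$ is not a unit. From [AMR, Theorem A] we use just the following statement.

**(D)** *Let $u_1,\dots,u_d$ be indeterminates and $f=\prod_i(t-u_i)$. Over $\mathbb Q(u_1,\dots,u_d)$ there are parameters $\omega_a$ such that $\dim A_n(f)=d^n(2n-1)!!$ for all $n$.*

The triangular system below comes from [G2], and the shape of the basis from [AMR, §7].

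**Reduction to a universal ring.** Let $f=\sum b_at^a$ be admissible of degree $d$. By (5), the polynomial $\sum_a b_aP_a-(-1)^df$ kills $e$. It has degree less than $d$, so it is zero.

For $c<a$, the coefficient of $t^c$ in $P_a$ is $(-1)^c\omega_{a-1-c}$ plus an integer. Comparing coefficients of $t^{d-1},\dots,t^0$ therefore expresses $\omega_0,\dots,\omega_{d-1}$ successively as universal integer polynomials in the $u_i$. The relations $ey^\ell f(y)e=0$ do the same for the remaining $\omega_a$.

The parameters in (D) are admissible, since otherwise Lemma 3 would give $\dim J_2(f)<d^2$ and so $\dim A_2(f)<3d^2$. They therefore equal these universal polynomials. Thus every admissible algebra is obtained by base change from one algebra $A_n=A_n(f)$ over $R=\mathbb Z[u_1,\dots,u_d]$. By (D), any $d^n(2n-1)!!$ elements spanning $A_n$ over $R$ form a basis.

**A spanning set.** The $g_i$ and $e_i$ satisfy the relations of the Brauer algebra. We write $w\in\mathfrak S_n$ for permutations, and $e_{ij}$ for the conjugate of $e_1$ joining $i$ and $j$. For $0\le2k\le n$ put
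$$E_k=e_{n-1}e_{n-3}\cdots e_{n-2k+1},\qquad I_k=A_nE_kA_n,$$
with $E_0=1$, and $I_k=0$ for $2k>n$. Call the pairs $\{n-1,n\},\dots,\{n-2k+1,n-2k+2\}$ the *cups*.

For each set of $k$ disjoint pairs in $\{1,\dots,n\}$, choose one permutation $w$ carrying the cups to it. Let $X_k$ consist of the elements $wy^{\mathbf a}$, where $y^{\mathbf a}$ is a monomial with exponents less than $d$ in the variables indexed by the left ends of the cups. We claim that
$$A_nE_k\subseteq\sum_{x\in X_k}xE_kA_{n-2k}+I_{k+1}.\tag{6}$$
Here $A_{n-2k}$ stands for its image in $A_n$, which commutes with $E_k$.

Filter $A_n$ by degree in the $y_i$, and give the cyclic module $(A_nE_k+I_{k+1})/I_{k+1}$ the filtration generated by $E_k$. Work in the associated graded algebra and module. There permutations permute the $y_i$, the element $e_{ij}$ commutes with $y_l$ for $l\ne i,j$, and
$$y_i^d=0,\qquad e_{ij}(y_i+y_j)=(y_i+y_j)e_{ij}=0,\qquad e_{ij}y_i^ae_{ij}\in Re_{ij}.$$

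We first show that the $wy^{\mathbf a}E_k$, with $w$ and $\mathbf a$ arbitrary, span the graded module. It suffices to check that each $e_{ij}y^{\mathbf a}E_k$ lies in their span.

- If neither $i$ nor $j$ lies in a cup, move the cup variables to the left and the other variables to the right. The element then contains $e_{ij}E_k\in I_{k+1}$ as a factor, so it vanishes.
- Otherwise, say $i$ lies in the cup $\{i,i'\}$. Use $e_{ij}$ to replace $y_j$ by $-y_i$. If $i'=j$, apply $e_{ij}y_i^ae_{ij}\in Re_{ij}$. If $i'\ne j$, use $E_k$ to replace $y_i$ by $-y_{i'}$, move $e_{ij}$ past the monomial, and apply $e_{ij}E_k=(i'\,j)E_k$.

Permutations of the last $2k$ points that preserve the set of cups fix $E_k$ under left multiplication. A variable on a cup can be moved to its left end, up to sign. Permutations and variables on the first $n-2k$ points belong to $A_{n-2k}$. This proves (6). The proof also allows the elements of $X_k$ to be changed by terms of lower degree.

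**Freeness and cellularity.** We have $E_kJ_{n-2k}(f)\subseteq I_{k+1}$. By (6) and its image under $*$, the quotient $I_k/I_{k+1}$ is therefore spanned by
$$xE_k\,b\,x'^*\qquad(x,x'\in X_k),\tag{7}$$
where $b$ runs over lifts of any basis of $H_{n-2k}(f)$. Their number is $d^n$ times the number of Brauer diagrams with $k$ arcs in each row. The total over $k$ is $d^n(2n-1)!!$, so the elements (7) form a basis. Those with $k\ge1$ span $I_1=J_n(f)$.

Let $b$ run over lifts of a cellular basis $\{c^\lambda_{\alpha\beta}\}$, and order the labels $(k,\lambda)$ first by $k$ and then by $\lambda$. For $a\in A_n$, (6) gives
$$axE_k\equiv\sum_{x''}x''E_kh_{x''}\pmod{I_{k+1}},$$
with $h_{x''}\in A_{n-2k}$ independent of $b$ and $x'$. Also $(xE_kbx'^*)^*=x'E_kb^*x^*$. Both cellular congruences for (7) now follow from those in $H_{n-2k}(f)$.

**Injectivity.** Now take the $b$ to be the monomials of (H1). In $A_{n+1}$ we have $E_k=\sigma E_k'\sigma^{-1}$, where $E_k'=e_ne_{n-2}\cdots e_{n-2k+2}$ and $\sigma$ is the cycle on the last $2k+1$ points that shifts the cups one place to the left. This $\sigma$ commutes with $A_{n-2k}$, so (7) maps to
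$$(x\sigma)E_k'\,b\,(x'\sigma)^*.$$
Up to terms of lower degree, $X_k\sigma$ is part of a choice of $X_k$ for $n+1$ strands. Each $b$ is also a basis monomial on $n+1-2k$ strands. So a basis of $A_n$ maps injectively into a basis of $A_{n+1}$.

All these statements about bases survive base change, which proves (A). ∎
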